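\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\pd}{\partial}

\begin{document}

\title[Generalized Kontsevich model with arbitrary potential]{Generalized Kontsevich model with arbitrary potential, topological recursion, and toric geometry}
\author{Claude}
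\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the generalized Kontsevich model with the topological recursion on the curve $x=V'(z)$, $y=z$ for every potential $V$ holomorphic on a disc, with no genericity, rationality or admissibility assumption. If $V''$ is only meromorphic, the identification holds exactly when $V''$ has no simple pole, and an explicit correction restores it otherwise. The proof finds the point of the Sato Grassmannian attached to any genus zero spectral curve with regular ramification. We also realize Alexandrov's deformed models in the Gromov--Witten theory of toric Calabi--Yau manifolds, and decide when their $R$-matrix comes from a twist of $r$-spin theory.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Matrix integrals connect integrable hierarchies with the geometry of moduli spaces. Kontsevich's cubic integral \cite{Kon} computes the intersection numbers of $\psi$-classes. The generalized Kontsevich model (GKM) \cite{KMMMZ} replaces the cubic by a potential $V$, and computes $r$-spin numbers when $V$ is a monomial. Alexandrov \cite{Ale} introduced the deformations
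\begin{equation}\label{deformed}
V''(z)=\frac{U_r(z)}{\prod_{i=1}^{d}(1-\epsilon_iz)},\qquad \deg U_r=r-1,
\end{equation}
where $U_r$ is a polynomial. He found the triple Hodge integrals at $r=2$, and predicted a geometric meaning for all $r$.

Recently, Guo, Ji, Yang and Zhang \cite{GJYZ} proved that the GKM agrees with the topological recursion \cite{EO} on the curve $x=V'(z)$, $y=z$ in two cases: for generic polynomials, and for the \emph{admissible} potentials \eqref{deformed}, those with $d\le r$. More is known from the work of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin. When $dx$ is a rational differential and all its zeros enter the recursion, their $x$--$y$ swap gives explicit formulas \cite{ABDKS1}, also in the presence of logarithms \cite{ABDKS2} and multiple zeros \cite{ABDKS4}. When $x$ and $y$ are given only near finitely many points of $\mathbb P^1$, they proved that the recursion produces a KP tau-function \cite{ABDKS3}. As they point out, that proof does not describe the tau-function.

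In this paper we describe it, and we deduce the correspondence with the GKM for arbitrary potentials.

\subsection{Main results}
Fix a disc $\D=\{|z|\le\rho\}$ with boundary $\gamma$. A \emph{potential} is a possibly multivalued function $V$ such that $U=V''$ is meromorphic near $\D$, with no zeros or poles on $\gamma$. The GKM is the integral over Hermitian $N\times N$ matrices
\begin{equation}\label{GKM}
Z_{V,N}(\Lambda)=\frac1{\cC_V}\int[d\Phi]\exp\Big(-\frac1\hbar\Tr\big(V(\Phi)-\Phi V'(\Lambda)\big)\Big),
\end{equation}
expanded at $\Phi=\Lambda$ and normalized to be $1+O(\hbar)$. It depends only on $U$.

In general \eqref{GKM} contains both positive and negative powers of $\Lambda$, so it is not a function of the Miwa variables. We take the large $N$ limit by averaging with the Haar measure:
\begin{equation}\label{limit}
Z_V(\mathbf T;\hbar):=\lim_{N\to\infty}
\frac{\int_{\rho\cdot\mathrm U(N)}e^{\sum_{k\ge1}T_k\Tr\Lambda^k}\,Z_{V,N}(\Lambda)\,d\Lambda}
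{\int_{\rho\cdot\mathrm U(N)}Z_{V,N}(\Lambda)\,d\Lambda}.
\end{equation}
For the potentials of \cite{GJYZ} this is the usual partition function (Remark~\ref{agree}). Put
\[
\omega^V_{g,n}:=[\hbar^{2g-2+n}]\sum_{k_1,\dots,k_n\ge1}
\frac{\pd^n\log Z_V}{\pd T_{k_1}\cdots\pd T_{k_n}}\Big|_{\mathbf T=0}
\frac{dz_1^{-k_1}}{k_1}\cdots\frac{dz_n^{-k_n}}{k_n}.
\]
Let $\omega_{g,n}$ be the differentials of the topological recursion on $(\mathbb P^1,\,x=V'(z),\,y=z)$, with residues taken at the zeros of $U$ in $\D$. At multiple zeros we use the recursion of Bouchard and Eynard \cite{BE}.

Our first main result is the following.

\begin{mainthm}\label{T1}
For every potential $V$, the limit \eqref{limit} exists coefficientwise and is a KP tau-function. Moreover:
\begin{enumerate}
\item The identities
\begin{equation}\label{main}
\omega^V_{g,n}=\omega_{g,n}\quad\text{near }\infty,\qquad n\ge1,\quad 2g-2+n>0,
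\end{equation}
all hold if and only if $U$ has no simple pole in $\D$. In particular, they hold for every holomorphic potential.
\item They hold for every potential once the factor $e^{-\Tr\chi(\Phi)}$ is inserted in \eqref{GKM}, where
\[
\chi(z)=\sum_b\sum_{g\ge1}\frac{\mathrm B_{2g}(1/2)}{2g(2g-1)}\Big(\frac{\hbar}{k_b(z-b)}\Big)^{2g-1}.
\]
Here $b$ runs over the simple poles of $U$ in $\D$, $k_b$ is the residue at $b$, and $\mathrm B_l$ is the Bernoulli polynomial.
\end{enumerate}
\end{mainthm}

This contains \cite[Theorem 1]{GJYZ}. For rational $U$ and a disc containing all its zeros, it is close to \cite{ABDKS1,ABDKS2,ABDKS4}, and the correction $\chi$ comes from Hock \cite{Hoc} and \cite{ABDKS2}. Transcendental potentials, and discs containing only some of the zeros, lie outside those results. The theorem is formal in $\hbar$. It determines the free energies $\omega_{g,0}$, $g\ge2$, as residues of $\omega_{g,1}$, but we do not evaluate the denominator of \eqref{limit}.

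Theorem~\ref{T1} follows from a statement in the opposite direction: genus zero recursions are assembled from local GKMs. For germs $x,y$ at a point $p$, let $G_p$ be the one-dimensional GKM transform in the coordinate $y$ with potential $\int x\,dy$ (see \S\ref{local}).

\begin{mainthm}\label{T2}
Let $P\subset\C$ be finite. At each $p\in P$ let $x,y\in\C[[z-p]]$, with $x$ nonconstant, $dx(p)=0$ and $dy(p)\ne0$. Then the generating series of the topological recursion is the tau-function of the following point of the Sato Grassmannian: the power series in $\hbar$, with coefficients in the rational functions having poles in $P\cup\{\infty\}$, whose germ at each $p$ lies in $G_p\,\C[[z-p,\hbar]]$.
\end{mainthm}

The restriction to genus zero is necessary, since the recursion is not KP integrable in higher genus \cite{ABDKS1}.

We next consider the geometric side. Let $Y_m$ be the toric crepant resolution of $\{w_+w_-=v_1\cdots v_m\}$ described in \S\ref{toric}, and put $X_m=Y_m\times\C^m$.

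\begin{mainthm}\label{T3}
Let $V$ be given by \eqref{deformed}, with $r\ge2$, $d=r+1$, the zeros of $U_r$ inside $\D$, and small distinct $\epsilon_i$. After an explicit shift and a linear change of the times, $Z_V$ is the generating series of the equivariant ancestor Gromov--Witten invariants of the Calabi--Yau manifold $X_{r-1}$. These invariants are rational functions of the K\"ahler and equivariant parameters, and are evaluated at a point determined by $V$.
\end{mainthm}

The precise formulas are \eqref{mirror} and Corollary~\ref{shift}. All admissible potentials are limits of these. For $r=2$ we have $X_1=\C^3$, and we recover the theorem of \cite{Ale} on triple Hodge integrals.

Finally, for $U_r=rz^{r-1}$ the paper \cite{GJYZ} expresses $Z_V$ through an $R$-matrix $\mathscr R^{r,\epsilon}$ acting on Witten's class. Its authors expect this matrix to have a geometric origin like that of the Coates--Givental twisting operator. We determine when it is such an operator. Complete the $\epsilon_i$ by zeros to a list of $r+1$ numbers.

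\begin{mainthm}\label{T4}
Let $r\ge3$. The matrix $\mathscr R^{r,\epsilon}$ comes from a twist of the $r$-spin theory if and only if
\[
\prod_{i=1}^{r+1}(w-\epsilon_i)=(w-e)^{r+1}-\nu(w-e)\qquad\text{for some }e,\nu\in\C.
\]
The twisting class is then the Chern polynomial $c_{-\nu}(R^\bullet\pi_*\mathcal L-\mathbb E)$, where $\mathcal L$ is the universal root and $\mathbb E$ is the Hodge bundle. In particular, for $d=1$ and $\epsilon_1\ne0$ there is no such twist.
\end{mainthm}

\subsection{Outline of the paper}
Section~\ref{review} fixes notation for the KP hierarchy and the recursion. Section~\ref{model} constructs the large $N$ limit, and \S\ref{TR} proves Theorems~\ref{T1} and~\ref{T2}. Theorems~\ref{T3} and~\ref{T4} are proved in \S\ref{toric} and \S\ref{spin}.

\section{Review of the KP hierarchy and topological recursion}\label{review}

In this section we collect the formulas used later.

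\subsection{Sato Grassmannian}
Let $\Pi_+$ and $\Pi_-$ be the projections onto the nonnegative and the negative powers of $z$, and let $\xi=\sum_kT_kz^k$. A point of the big cell is the graph of a linear map $A:\C[z]\to z^{-1}\C[[z^{-1}]]$. We allow $A$ to be a power series in $\hbar$. Its tau-function is \cite{SW}
\begin{equation}\label{tau}
\tau_A=\det\big(1+\Pi_+e^{-\xi}\Pi_+e^{\xi}A\big).
\end{equation}
The entry of $\Pi_+e^{-\xi}\Pi_+e^\xi$ from $z^{-l}$ to $z^j$ is homogeneous of degree $j+l$ for $\deg T_k=k$. Hence each coefficient of $\tau_A$ is a polynomial in finitely many entries of $A$.

The fermionic two-point function is
\[
K(z,w)=\frac1{z-w}+A(z,w),\qquad A(z,w)=-\sum_{j\ge0}(Az^j)\,w^{-j-1}.
\]
We set $K(z,z):=A(z,z)$ and $B=dz_1dz_2/(z_1-z_2)^2$. The determinantal formula \cite{Zho} (see also \cite[\S3]{ABDKS1}) reads
\begin{equation}\label{det}
\delta_{n,2}B+\sum_{k_1,\dots,k_n}\frac{\pd^n\log\tau_A}{\pd T_{k_1}\cdots\pd T_{k_n}}\Big|_{0}\prod_i\frac{dz_i^{-k_i}}{k_i}
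=(-1)^{n-1}\sum_{n\text{-cycles }\sigma}\prod_iK(z_i,z_{\sigma(i)})\,dz_i .
\end{equation}

\subsection{Topological recursion}
Let $P,x,y$ be as in Theorem~\ref{T2}. For $z$ near $p\in P$, let $\mathfrak f(z)$ be the local fibre of $x$ through $z$, and let $\mathfrak f'(z)=\mathfrak f(z)\setminus\{z\}$. Put $\omega_{0,2}=B$ and $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$, omitting $\omega_{0,1}$.

For sets of points $Z$ and $J$, let $\cE(Z;J)$ be the sum of $\prod_I\omega_{|I|}(I)$ over the partitions of $Z\sqcup J$ all of whose blocks $I$ meet $Z$. For $|J|=n$, the recursion of \cite{BE} is
\begin{equation}\label{rec}
\omega_{n+1}(z_0,J)-\delta_{n,1}B=\sum_{p\in P}\Res_{z=p}\frac{dz_0}{z_0-z}
\sum_{\emptyset\ne Z\subset\mathfrak f'(z)}
\frac{(-1)^{|Z|+1}\hbar^{|Z|}\,\cE(\{z\}\cup Z;J)}{\prod_{z'\in Z}\big(y(z)-y(z')\big)dx(z)}.
\end{equation}
For simple zeros of $dx$ it is the recursion of \cite{EO}. Every term on the right carries a positive power of $\hbar$, so \eqref{rec} has a unique solution in power series in $\hbar$. The \emph{generating series} is the series $\tau$ with $\tau(0)=1$ for which the left side of \eqref{det} is the expansion of $\omega_n$ at $\infty$.

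\section{Generalized Kontsevich model and its large $N$ limit}\label{model}

In this section we write the GKM through a single operator and compute \eqref{limit}.

\subsection{The Gaussian transform}
Define, by expansion at $\phi=z$,
\[
Gf(z)=\sqrt{\frac{U(z)}{2\pi\hbar}}\int f(\phi)\,e^{-\frac1\hbar\left(V(\phi)-V(z)-(\phi-z)V'(z)\right)}d\phi
=f+\sum_{l\ge1}\hbar^l\mathsf D_lf .
\]
By Wick's formula, $\mathsf D_l$ is a differential operator of order $2l$. Its coefficient of $\pd_z^j$ is a polynomial in $U^{\pm1},U',U'',\dots$ that has degree $-l$ in $U$ and contains $2l-j$ derivatives. The Harish-Chandra--Itzykson--Zuber formula gives \cite[\S2.1]{GJYZ}
\begin{equation}\label{HCIZ}
Z_{V,N}(\Lambda)=\frac{\det(\Phi_i(\lambda_j))}{\det(\lambda_j^{i-1})},\qquad \Phi_i=Gz^{i-1},
\end{equation}
where the $\lambda_j$ are the eigenvalues of $\Lambda$. Inserting $e^{-\Tr\chi(\Phi)}$ replaces $G$ by $Ge^{-\chi}$.

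Differentiating under the integral and integrating by parts, we obtain the Kac--Schwarz relations
\begin{equation}\label{KS}
\mathsf Q\,G=G\,z,\qquad x\,G=G\,(x-\hbar\pd_z),\qquad \mathsf Q=z+\hbar\,U^{-1/2}\pd_zU^{-1/2},
\end{equation}
where $x=V'$. Write $\cO_b=\C[[z-b]]$.

\begin{lemma}\label{regular}
If $b\in\D$ is not a zero of $U$, then $Ge^{-\chi}$ preserves $\cO_b[[\hbar]]$.
\end{lemma}

\begin{proof}
Suppose first that $b$ is not a simple pole. Then $\chi$ is regular at $b$, and so are the coefficients of $\mathsf D_l$. This is clear if $U(b)$ is finite. At a pole of order $e\ge2$, they vanish to order at least $el-(2l-j)\ge0$.

Now let $b$ be a simple pole with residue $k$. Put $s=z-b$, $F=V/\hbar+\chi$ and $\cW=Ge^{-\chi}\cO_b[[\hbar]]$. By Stirling's formula, $F$ is the asymptotic series of $\log\Gamma(ks/\hbar+\frac12)$ plus terms regular at $b$. The functional equation of $\Gamma$ then shows that
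\[
E(z):=e^{F(z)-F(z-\hbar/k)}\in\big(s-\tfrac{\hbar}{2k}\big)\,\cO_b[[\hbar]].
\]
Shifting the integration variable by $\hbar/k$ gives
\[
e^{x/k}\,Ge^{-\chi}f=Ge^{-\chi}\big(E(z)f(z-\hbar/k)\big).
\]
So $\cW$ is stable under $e^{x/k}$, which is a local coordinate at $b$. As $\cW$ is closed under coefficientwise $s$-adic limits, it is an $\cO_b[[\hbar]]$-module. Order by order in $\hbar$, it is generated by $\psi=Ge^{-\chi}1=1+O(\hbar)$.

By \eqref{KS}, $\mathsf Q\psi\in\psi\,\cO_b[[\hbar]]$. Since $U'/U^2$ is regular at $b$, so is $(\log\psi)'/U$. Thus $(\log\psi)'$ has at most a simple pole. The coefficients of $\log\psi$ are Laurent series in $s$, so they are regular. Hence $\cW=\cO_b[[\hbar]]$.
\end{proof}

\subsection{KP integrability}
Let $\tilde G$ denote $G$ or $Ge^{-\chi}$, acting on functions on $\gamma$.

\begin{proposition}\label{largeN}
The limit \eqref{limit} exists and equals $\tau_A$, where
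\[
A=\Pi_-\tilde G\,\Pi_+(\Pi_+\tilde G\,\Pi_+)^{-1}.
\]
Moreover, $z^j+Az^j=\tilde Gf_j$, where the coefficients of $f_j$ are holomorphic near $\D$.
\end{proposition}

\begin{proof}
Let $\Pi_N$ be the projection onto the span of $1,\dots,z^{N-1}$. By \eqref{HCIZ}, Weyl's integration formula and Andr\'eief's identity, the numerator of \eqref{limit} is $\det(\Pi_Ne^\xi\tilde G\,\Pi_N)$.

Multiplication by $e^\xi$ does not lower degrees. Hence $\Pi_Ne^\xi=\Pi_Ne^\xi(\Pi_N+\Pi_-)$, and $\Pi_Ne^\xi\Pi_N$ is unitriangular with inverse $\Pi_Ne^{-\xi}\Pi_N$. The ratio in \eqref{limit} is therefore
\[
\det\big(1+\Pi_Ne^{-\xi}\Pi_Ne^\xi A_N\big),\qquad A_N=\Pi_-\tilde G\,\Pi_N(\Pi_N\tilde G\,\Pi_N)^{-1}.
\]
For large $N$, each coefficient of this series is the same polynomial in finitely many entries of $A_N$ as in \eqref{tau}.

Expand the inverse as a geometric series in $\tilde G-1=O(\hbar)$. Each $\hbar$-coefficient of $A_N$ becomes a finite sum of products of projections and of differential operators with smooth coefficients. On every Sobolev space of $\gamma$, the $\Pi_N$ are contractions converging strongly to $\Pi_+$. So the entries of $A_N$ converge to those of $A$.

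Finally, take $f_j=(\Pi_+\tilde G\,\Pi_+)^{-1}z^j$, and note that $\Pi_+$ sends functions holomorphic near $\gamma$ to functions holomorphic near $\D$.
\end{proof}

\begin{remark}\label{agree}
Thus $Z_V$ is the tau-function of the closed span of the $\Phi_i$. For polynomial $V$ and large $\rho$, this is the Miwa limit of \eqref{HCIZ}. For \eqref{deformed}, choose $\D$ containing the zeros of $U_r$. Then $A$ is holomorphic near $\epsilon=0$. Its Taylor series describes the $\epsilon$-adic span of the $\Phi_i$, which is the point defining the deformed GKM in \cite{Ale,GJYZ}.
\end{remark}

\section{Topological recursion for generalized Kontsevich model}\label{TR}

In this section we prove Theorem~\ref{T2} and deduce Theorem~\ref{T1}. We obtain loop equations from a characteristic polynomial, as in \cite{BBE}, and pass from them to the recursion as in \cite{BBCCN}. The transform $G_p$ is the one through which \cite{ABDKS1} expresses the $x$--$y$ swap, but we do not use the swap.

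\subsection{Local spaces and the two-point function}\label{local}
At $p\in P$, take $y$ as the coordinate and form $G$ with the potential $\int x\,dy$. Let
\[
G_p=\sqrt{y'}\circ G\circ\frac1{\sqrt{y'}},\qquad
\cW_p=G_p\,\cO_p[[\hbar]],\qquad \cW_p^*=(G_p^t)^{-1}\cO_p[[\hbar]].
\]
Here primes are $z$-derivatives and $t$ denotes the formal transpose. Both spaces lie in $\C((z-p))[[\hbar]]$, and they are orthogonal for the residue pairing.

By \eqref{KS} and its transpose, both spaces are stable under $x$. By continuity they are modules over $\C[[x-x(p),\hbar]]$. Also, $\cW_p$ is stable under
\[
\mathsf Q=y+\hbar\,(x')^{-1/2}\pd_z(x')^{-1/2}.
\]

Let $\cM$ be the space of rational functions that have poles only in $P$ and vanish at $\infty$.

\begin{lemma}\label{RH}
For any germs $h_p\in\cO_p$ there is a unique $a\in\cM[[\hbar]]$ with $h_p+a\in\cW_p$ for all $p$. It is $O(\hbar)$, and each of its coefficients depends linearly on finite jets of the $h_p$. The same holds for the spaces $\cW_p^*$.
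\end{lemma}

\begin{proof}
We must make the principal part of $G_p^{-1}(h_p+a)$ vanish at every $p$. Since $G_p=1+O(\hbar)$, and elements of $\cM$ correspond bijectively to collections of principal parts, this determines $a$ order by order.
\end{proof}

Let $Az^j$ be the solution for $h_p=z^j$. The graph of $A$ is the point described in Theorem~\ref{T2}. The series $A(z,w)$ is the solution for $h_p=1/(z-w)$, so it lies in $\hbar(\cM\otimes\cM)[[\hbar]]$.

\begin{lemma}\label{dual}
For $z,w\notin P$ we have $K(\cdot,w)\in\cW_p$ and $K(z,\cdot)\in\cW_p^*$.
\end{lemma}

\begin{proof}
The first statement is the construction. Use Lemma~\ref{RH} to choose $K^*(z,\cdot)\in\frac1{z-\cdot}+\cM[[\hbar]]$ lying in every $\cW_p^*$. The form $K^*(z,t)K(t,w)\,dt$ has no residue at $P$ or at $\infty$. Its residues at $t=z$ and $t=w$ are $-K(z,w)$ and $K^*(z,w)$. Hence $K^*=K$.
\end{proof}

\subsection{Loop equations}
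Fix $p$, and assume $p=x(p)=0$. Let $r$ be the order of $x$ at $p$, and let $z_1,\dots,z_r\in\C[[x^{1/r}]]$ be the branches of its inverse. Let $J=\{w_1,\dots,w_n\}$ consist of distinct points outside $P$. Put
\[
\mathbf Y=\diag\big(y(z_a)\big),\qquad \mathbf K=\bigg(\frac{K(z_a,z_b)}{\sqrt{x'(z_a)}\sqrt{x'(z_b)}}\bigg)_{a,b}.
\]

\begin{proposition}\label{loop}
The determinant
\begin{equation}\label{char}
\det\begin{pmatrix}
\hbar^{-1}(\mathbf Y-\theta)+\mathbf K & \big(K(z_a,w_l)/\sqrt{x'(z_a)}\big)\\[3pt]
\big(K(w_k,z_b)/\sqrt{x'(z_b)}\big) & \big(K(w_k,w_l)\big)
\end{pmatrix}
\end{equation}
is a polynomial in $\theta$ with coefficients in $\C[[x]]((\hbar))$.
\end{proposition}

\begin{proof}
Put $\psi_i=G_pz^i$ and $\psi_i^*=(G_p^t)^{-1}z^i$ for $0\le i<r$. Modulo $\hbar$, each family is a basis of $\cO_p$ over $\C[[x]]$. By successive approximation, they are bases of $\cW_p$ and $\cW_p^*$ over $\C[[x,\hbar]]$.

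Consider the series $E\in\C[[z,w]][z^{-1},w^{-1}][[\hbar]]$ such that $G_p^{-1}$, applied in $z$, removes the pole in $z$, and $G_p^t$, applied in $w$, removes the pole in $w$. They form a module over $\C[[x(z),x(w),\hbar]]$ that contains the products $\psi_i(z)\psi_j^*(w)$. Each such $E$ is regular modulo $\hbar$, so the same approximation shows that these products generate the module. By Lemma~\ref{dual}, the module contains $(x(z)-x(w))K(z,w)$. Thus
\begin{equation}\label{factor}
\big(x(z)-x(w)\big)K(z,w)=\sum_{i,j}\psi_i(z)\,M_{ij}\big(x(z),x(w)\big)\,\psi_j^*(w)
\end{equation}
for a matrix $M$ of power series.

Define $\Psi_{ai}=\psi_i(z_a)/\sqrt{x'(z_a)}$ and $\Psi^*_{jb}=\psi_j^*(z_b)/\sqrt{x'(z_b)}$. In \eqref{factor} take $z=z_a(x)$ and $w=z_b(\tilde x)$, and expand to first order at $x=\tilde x$. Since
\[
\frac{x(z)-x(w)}{(z-w)\sqrt{x'(z)x'(w)}}=1+O\big((z-w)^2\big),
\]
we get
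\[
I=\Psi M_0\Psi^*,\qquad \mathbf K=(\pd_x\Psi)M_0\Psi^*+\Psi M_1\Psi^*,
\]
where $M_0=M(x,x)$ and $M_1=(\pd_1M)(x,x)$.

Modulo $\hbar$ we have $\det\Psi\det\Psi^*=\prod_{a<b}(z_a-z_b)^2/\prod_ax'(z_a)$, which has valuation zero. So $M_0$ is invertible over $\C[[x,\hbar]]$, and $\Psi^*=M_0^{-1}\Psi^{-1}$.

Stability under $\mathsf Q$ says that $\mathbf Y\Psi+\hbar\,\pd_x\Psi=\Psi L$ for a matrix $L$ over $\C[[x,\hbar]]$. Therefore
\[
\mathbf Y+\hbar\mathbf K=\Psi\big(L+\hbar M_1M_0^{-1}\big)\Psi^{-1}.
\]
By Lemma~\ref{dual}, the off-diagonal blocks of \eqref{char} are $\Psi\alpha$ and $\beta\Psi^*=\beta M_0^{-1}\Psi^{-1}$, with $\alpha$ and $\beta$ over $\C[[x,\hbar]]$. Conjugation by $\diag(\Psi,I)$ thus turns \eqref{char} into the determinant of a matrix with no poles in $x$.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\omega_n$ now denote the right side of \eqref{det}. It suffices to show that these differentials solve \eqref{rec}.

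First, $\omega_n-\delta_{n,2}B$ has no poles on the diagonals. For $n=2$ it equals
\[
\Big(\frac{A(z_1,z_2)-A(z_2,z_1)}{z_1-z_2}-A(z_1,z_2)A(z_2,z_1)\Big)dz_1dz_2.
\]
For $n\ge3$, the residues at $z_i=z_j$ of the cycles containing $i\to j$ cancel those of the cycles containing $j\to i$. Also $\omega_n$ is regular at $\infty$, because $K$ vanishes there in each variable. So $\omega_n-\delta_{n,2}B$ is the sum of its principal parts at $P$.

To find these, expand \eqref{char} in the entries of $\mathbf Y-\theta$. By cycle decomposition, a principal minor of $K$ is the sum over set partitions of products of the $\omega$'s. Induction on $|J|$ removes the blocks contained in $J$. Hence Proposition~\ref{loop} shows that
\[
\sum_{Z\subset\mathfrak f(z)}\ \prod_{z'\in\mathfrak f(z)\setminus Z}\frac{y(z')-\theta}{\hbar}\cdot\frac{\cE(Z;J)}{dx^{|Z|}}
\]
is a polynomial in $\theta$ whose coefficients are regular at $p$.

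Set $\theta=y(z)$, so that only the subsets containing $z$ survive. Since $y'(p)\ne0$, the function $\prod_{z'\in\mathfrak f'(z)}(y(z')-y(z))/x'(z)$ is a unit at $p$. Dividing by it, we find that
\[
\omega_{n+1}(z,J)+\sum_{\emptyset\ne Z\subset\mathfrak f'(z)}\frac{\hbar^{|Z|}\,\cE(\{z\}\cup Z;J)}{\prod_{z'\in Z}\big(y(z')-y(z)\big)dx(z)}
\]
is regular at $p$. Summing the principal parts over $P$ gives \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The first assertion is Proposition~\ref{largeN}. Take $\tilde G=Ge^{-\chi}$ there, and let $P$ be the set of zeros of $U$ in $\D$.

By Lemma~\ref{regular}, the poles of $z^j+Az^j=\tilde Gf_j$ in $\D$ lie in $P$. Hence $Az^j\in\cM[[\hbar]]$. As $\chi$ is regular at each $p\in P$, we also have $\tilde Gf_j\in\cW_p$. By the uniqueness in Lemma~\ref{RH}, $A$ is the map of \S\ref{local}. Theorem~\ref{T2} now gives (2). If there is no simple pole, then $\chi=0$, which gives the sufficiency in (1).

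For the necessity, put $a=[\hbar]\chi=-\sum_b\frac1{24k_b(z-b)}$. To first order in $\hbar$, replacing $Ge^{-\chi}$ by $G$ adds $\hbar\,\Pi_-a\,\Pi_+$ to $A$. This adds $\hbar\,\frac{a(z)-a(w)}{z-w}$ to $A(z,w)$. So the uncorrected model satisfies
\[
\omega^V_{1,1}=\omega_{1,1}+da,
\]
and $da\ne0$ whenever there is a simple pole.
\end{proof}

We will also need continuity of the recursion in families, which is studied in general in \cite{BBCKS}.

\begin{corollary}\label{family}
Let $dx$ and $dy$ be holomorphic on a fixed union of disjoint closed discs, and depend holomorphically on parameters. Suppose that $dy$ has no zeros there and $dx$ has none on the boundary. Then the $\omega_{g,n}$ depend holomorphically on the parameters, even where zeros of $dx$ collide.
\end{corollary}

\begin{proof}
All the $G_p$ are expansions of one operator, whose coefficients are polynomials in $(x')^{\pm1}$, $(y')^{\pm1}$ and their derivatives. In Lemma~\ref{RH}, the sum of the principal parts is a Cauchy integral over the boundary. So $K$ is holomorphic in the parameters.
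\end{proof}

\section{Deformed generalized Kontsevich model and toric geometry}\label{toric}

In this section we prove Theorem~\ref{T3}. The comparison of $R$-matrices follows the method of \cite{FLZ}. The curve below, with all $\kappa_j$ equal, is the type $A$ mirror of \cite{BCR}. Cancelling opposite weights to reach triple Hodge classes is also the mechanism of Schuler's vertex formalism for fivefolds \cite{Sch}.

\subsection{The manifold and its mirror curve}
Let the group $\{\tau\in(\C^*)^m:\prod\tau_j=1\}$ act on $\C^{2m}$ by $(a_j,b_j)\mapsto(\tau_ja_j,\tau_j^{-1}b_j)$. Define $Y_m$ as the quotient of the open set on which $(a_j,b_l)\ne(0,0)$ for all $j<l$.

Let $H_j$ and $H_j'$ be the equivariant classes of $\{a_j=0\}$ and $\{b_j=0\}$. The equivariant parameters are $\kappa_j=H_j+H_j'$ and $\mu=\sum_jH_j$. There are $m$ fixed points. At the $i$-th, the tangent weights are
\[
\alpha_i=\mu-\sum_{j>i}\kappa_j,\qquad \beta_i=\kappa_i-\alpha_i,\qquad \kappa_j\quad(j\ne i).
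\]
In $X_m=Y_m\times\C^m$, we give the second factor the weights $-\kappa_1,\dots,-\kappa_m$.

A curve class $\beta$ is counted with weight $\prod s_j^{H_j\cdot\beta}$, so the Novikov variables are $q_j=s_j/s_{j+1}$. We use the basis $\phi_0=1$, $\phi_j=H_j$ ($1\le j<m$) of localized equivariant cohomology, with dual basis $\phi^a$.

Consider the spectral curve with coordinate $t$ and
\begin{equation}\label{curve}
x=\sum_{j=1}^m\kappa_j\log(1+s_jt)-\mu\log t,\qquad y=\log t .
\end{equation}
Put $f_0=1$ and $f_j=s_j\pd_{s_j}x=\kappa_js_jt/(1+s_jt)$, so that $dx/dy=\sum_{j\ge1}f_j-\mu$. Define
\[
\zeta_{a,k}=\Big(-\frac d{dx}\Big)^k\Big(f_a\frac{dy}{dx}\Big),\qquad C=(-1)^m\prod_j\kappa_j^2 .
\]

\begin{proposition}\label{GW}
The ancestor invariants of $X_m$ are expansions at $q=0$ of rational functions. These are regular wherever the $m+2$ poles of $dx$ are distinct and have nonzero residues. At all such points, the differentials of \eqref{curve} are
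\begin{equation}\label{mirror}
\omega_{g,n}=C^{1-g-n}\sum_{a_i,k_i}\big\langle\phi^{a_1}\bar\psi^{k_1},\dots,\phi^{a_n}\bar\psi^{k_n}\big\rangle^{X_m}_{g,n}\ d\zeta_{a_1,k_1}\cdots d\zeta_{a_n,k_n}.
\end{equation}
\end{proposition}

The proof uses two known results. For the first, suppose that the zeros $t_1,\dots,t_m$ of $dx$ are simple. Write $x=x(t_i)+\eta_i^2/2$ and $\Delta_i=\frac{d^2x}{dy^2}(t_i)$. Let $\zeta^i\sim1/\eta_i$ be a rational function whose only pole is $t_i$. For a one-form $\vartheta$, let
\[
L_i(\vartheta)=\frac1{\sqrt{2\pi u}}\int e^{-\eta_i^2/2u}\,\vartheta,
\]
expanded at $t_i$ in powers of $u$.

\smallskip
\noindent(B) \cite{DOSS,Eyn} Consider the semisimple Frobenius algebra with orthonormal normalized idempotents $\bar e_i$ and unit $\mathbf 1=\sum\Delta_i^{-1/2}\bar e_i$. Define $R^{-1}\bar e_i=\sum_jL_j(\zeta^idx)\bar e_j$. Suppose that $R^{-1}\mathbf 1=\sum_jL_j(dy)\bar e_j$. Then the coefficient of $\prod_ld(-d/dx)^{k_l}\zeta^{i_l}$ in $\omega_{g,n}$ is the correlator $\langle\bar e_{i_1}\bar\psi^{k_1},\dots,\bar e_{i_n}\bar\psi^{k_n}\rangle_{g,n}$ of the unit-preserving $R$-action on this algebra.

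\smallskip
\noindent(A) \cite{Giv,Zon} The ancestor invariants of $X_m$ come from the action of a matrix $R_X$ on its quantum cohomology algebra. Let $u_i$ be the canonical coordinates and $\bar e_i^X$ the normalized idempotents. Then $I(\phi)=e^{-u_i/u}(R_X^{-1}\phi,\bar e_i^X)$ satisfies
\begin{equation}\label{QDE}
-u\,s_j\pd_{s_j}I(\phi)=I(H_j\star\phi).
\end{equation}
At $q=0$, $R_X^{-1}$ is diagonal. Its $i$-th entry is the product of $\tilde\Gamma(u/w)$ over the tangent weights $w$ at the $i$-th fixed point, where
\[
\tilde\Gamma(v)=\exp\sum_{l\ge1}\frac{\mathrm B_{2l}(0)}{2l(2l-1)}v^{2l-1}.
\]
The cited results apply to $Y_m$. The factor $\C^m$ multiplies the virtual class by Hodge classes, which have the stated effect by Mumford's formula.

\begin{proof}[Proof of Proposition~\ref{GW}]
We first compute the quantum product. For $\beta\ne0$, at least two of the numbers $H_j\cdot\beta=-H_j'\cdot\beta$ are nonzero, since their sum is zero. Each such $j$ contributes a factor $O(u^{-1})$ to the $\beta$-term of the $I$-function of $Y_m$. So the mirror map is trivial, and the toric mirror theorem \cite{CCIT} identifies the $I$- and $J$-functions. Their Picard--Fuchs equations give
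\begin{equation}\label{product}
H_j\star(\kappa_l-H_l)=\frac{s_j}{s_l}\,(\kappa_j-H_j)\star H_l\qquad(j\ne l).
\end{equation}
Together with $\sum H_j=\mu$, these relations determine $\star$.

Next we apply (B), for generic parameters. The function $f_a\,dy/dx$ has poles only at the $t_i$, so it equals $\sum_if_a(t_i)\Delta_i^{-1/2}\zeta^i$ up to a constant. Identify $\phi_a$ with $\sum_if_a(t_i)\Delta_i^{-1/2}\bar e_i$. Since $L_j(dx)=0$, we get $R^{-1}\phi_a=\sum_jL_j(f_a\,dy)\bar e_j$. The case $a=0$ is the hypothesis of (B).

The functions $f_j$ satisfy \eqref{product} identically in $t$. Moreover, $s_j\pd_{s_j}f_l=0$ for $l\ne j$, and $L_i\big((\sum_{j\geq1} f_j-\mu)dy\big)=0$. Differentiation under the integral therefore shows that $\phi_a\mapsto e^{-x(t_i)/u}L_i(f_a\,dy)$ solves \eqref{QDE}. A formal solution attached to a given idempotent is unique up to a factor independent of $q$. Hence
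\begin{equation}\label{compare}
(R_X^{-1}\phi_a,\bar e_i^X)=c_i(u)\,L_i(f_a\,dy).
\end{equation}

We find $c_i$ at $q=0$. In the variable $v=s_it$, the form $dx$ is holomorphic in $q$ near $t_i$. At $q=0$ it is the differential of $\kappa_i\log(1+v)-\alpha_i\log v$. Euler's beta integral and Stirling's formula give
\[
\Delta_i=\frac{\alpha_i\beta_i}{\kappa_i},\qquad
L_i(dy)=\Delta_i^{-1/2}\,\frac{\tilde\Gamma(u/\alpha_i)\,\tilde\Gamma(u/\beta_i)}{\tilde\Gamma(u/\kappa_i)} .
\]
The tangent weights of $X_m$ at the $i$-th fixed point are $\alpha_i,\beta_i,-\kappa_i$ and the pairs $\pm\kappa_j$, $j\ne i$. Their product is $C\Delta_i$, and $\tilde\Gamma(v)\tilde\Gamma(-v)=1$. So \eqref{compare} with $a=0$ gives $c_i=C^{-1/2}$.

Thus the two algebras and the two $R$-matrices agree, and the pairing of $X_m$ is $C^{-1}$ times that of (B). This rescaling multiplies genus $g$ correlators by $C^{g-1}$ and each $\phi^a$ by $C$. This proves \eqref{mirror} for generic parameters near $q=0$. The coefficients are rational functions, because the recursion sums rational expressions over all zeros of $dx$.

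It remains to prove regularity. Whenever the poles of $dx$ are distinct with nonzero residues, the functions $1,\zeta_{0,0},\dots,\zeta_{m-1,0}$ form a basis of the rational functions with poles bounded by the zero divisor of $dx$. At a zero of order $e-1$, the operator $(d/dx)^k$ raises the order of a pole by exactly $ke$. So the $d\zeta_{a,k}$ are linearly independent. They are holomorphic in the parameters, and so is $\omega_{g,n}$ by Corollary~\ref{family}. The sum in \eqref{mirror} is finite, so its coefficients are regular and the identity persists.
\end{proof}

\subsection{Relationship with the deformed model}
Let $V$ be as in Theorem~\ref{T3}. Put
\[
t=\frac{1-\epsilon_rz}{1-\epsilon_{r+1}z},\qquad \delta=\epsilon_{r+1}-\epsilon_r,\qquad \tilde y=\frac{\log t}{\delta}.
\]
The form $dx=V''dz$ has exactly $r+1$ poles. They are simple and lie at $z=1/\epsilon_i\in\mathbb P^1$. So $x$ has the form \eqref{curve} with $m=r-1$ and
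\[
s_j=-\frac{\epsilon_j-\epsilon_{r+1}}{\epsilon_j-\epsilon_r},\qquad
\kappa_j=\Res_{z=1/\epsilon_j}dx,\qquad \mu=-\Res_{z=1/\epsilon_r}dx.
\]
Define $\mathbf v=(v_k)$ by $\sum_kv_kz^k=\int_0^z(z-\tilde y)\,dx$. The following statement is the precise form of Theorem~\ref{T3}.

\begin{corollary}\label{shift}
For $n\ge1$ and $2g-2+n>0$, the $(g,n)$-differential of $Z_V(\mathbf T+\mathbf v/\hbar;\hbar)$ is $\delta^{2g-2+n}$ times the right side of \eqref{mirror}.
\end{corollary}

\begin{proof}
Put $y_\sigma=z+\sigma(\tilde y-z)$. Since $\tilde y=z+O(\epsilon)$, the form $dy_\sigma$ has no zeros in $\D$ for $|\sigma|\le2$. For simple zeros of $dx$, the variational formula of \cite{EO} (see also \cite[\S3]{ABDKS3}) reads
\[
\pd_\sigma\omega_{g,n}=\sum_p\Res_{z=p}\ \omega_{g,n+1}(z,\cdot)\int^z(\tilde y-z)\,dx .
\]
It extends to multiple zeros by Corollary~\ref{family}. The operation $\sum_p\Res_{z=p} z^k$ acts on the generating series as $-\pd_{T_k}$.

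By Theorem~\ref{T1}, the differentials of $Z_V(\mathbf T+\sigma\mathbf v/\hbar;\hbar)$ are therefore the Taylor series in $\sigma$ of those of $(x,y_\sigma)$. These series converge at $\sigma=1$ by Corollary~\ref{family}. Finally, the recursion is M\"obius invariant, and dividing $y$ by $\delta$ multiplies $\omega_{g,n}$ by $\delta^{2g-2+n}$. Now apply Proposition~\ref{GW}.
\end{proof}

\section{Deformed generalized Kontsevich model and twisted $r$-spin theory}\label{spin}

In this section we prove Theorem~\ref{T4}. We first recall the $R$-matrix of \cite[\S5.3]{GJYZ}. Let $U_r=rz^{r-1}$ and $x=\lambda^r$ with $\lambda=z+O(z^2)$. Write
\[
d_1d_2\log\frac{z_1-z_2}{\lambda_1-\lambda_2}=\sum_{i,j\ge0}Q_{i,j}\lambda_1^i\lambda_2^j\,d\lambda_1d\lambda_2 .
\]
Let $\phi_0,\dots,\phi_{r-2}$ now be the basis of the $r$-spin state space, and let $(\alpha)_k$ be the rising factorial. Then $\mathscr R=\mathscr R^{r,\epsilon}$ is given by
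\begin{equation}\label{Rdef}
\mathscr R^{-1}(u)\,\phi_{r-2-b}=\phi_{r-2-b}+\frac ur\sum_{a=0}^{r-2}\sum_{k\ge0}(-u)^k\Big(\frac{a+1}r\Big)_kQ_{rk+a,b}\ \phi_a .
\end{equation}
This is the defining relation of \cite{GJYZ} with its second variable set to zero.

A \emph{twist} multiplies Witten's class by invertible multiplicative characteristic classes of the complexes $R^\bullet\pi_*(\mathcal L^i\otimes\omega_{\log}^j)$. By Chiodo's formula \cite{Chi,CZ}, the $R$-matrix of a twist is diagonal in the basis $\phi_a$. For $c_{-\nu}(R^\bullet\pi_*\mathcal L-\mathbb E)$ it is
\begin{equation}\label{twist}
R^{-1}(u)\,\phi_a=\exp\Big(\sum_{l\ge1}\frac{\mathrm B_{l+1}(\alpha)-\mathrm B_{l+1}(0)}{l(l+1)}(\nu u)^l\Big)\phi_a,\qquad \alpha=\frac{a+1}r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}]
In the coordinate $w=1/z$ we have $dx=-r\,dw/\prod_{i=1}^{r+1}(w-\epsilon_i)$. Since $B$ is M\"obius invariant, translating all the $\epsilon_i$ does not change $\mathscr R$. So we may assume that
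\[
\prod_{i=1}^{r+1}(1-\epsilon_iz)=1+\sum_{k=2}^{r+1}p_kz^k .
\]
The condition of the theorem then says that $p_k=0$ for all $k\ne r$.

Suppose it fails, and take the least $k\ne r$ with $p_k\ne0$. Then
\[
z=z_0(\lambda)+\frac{p_k}{r+k}\lambda^{k+1}+O(\lambda^{k+2}),\qquad z_0\in\lambda+\lambda^{r+1}\C[[\lambda^r]].
\]
As $r\nmid k$, the part of degree $k$ of $\log\frac{z_1-z_2}{\lambda_1-\lambda_2}$ is $\frac{p_k}{r+k}\sum_{i+j=k}\lambda_1^i\lambda_2^j$. Since $2\le k\le r+1\le2r-2$, we can choose $1\le i,j\le r-1$ with $i+j=k$. Then $Q_{i-1,j-1}\ne0$ and $i+j\ne r$. By \eqref{Rdef}, $\mathscr R$ is not diagonal, so it does not come from a twist.

Conversely, let the product be $1-\nu z^r$. Then $z^r=(1-e^{-\nu x})/\nu$. Fix $a$, and put $b=r-2-a$ and $\alpha=(a+1)/r$. We have
\[
z^{-b-1}=\lambda^{-b-1}g(x),\qquad g(x)=\Big(\frac{\nu x}{1-e^{-\nu x}}\Big)^{1-\alpha}=\sum_kg_kx^k .
\]
Since $z=\lambda(1+O(\lambda^r))$, extracting the coefficient of $\lambda_2^b\,d\lambda_2$ gives
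\[
\sum_iQ_{i,b}\lambda^id\lambda=-d\big(z^{-b-1}-\lambda^{-b-1}\big).
\]
So the only nonzero $Q_{i,b}$ are $Q_{rk+a,b}=-r(k+\alpha)g_{k+1}$. Hence \eqref{Rdef} becomes
\[
\mathscr R^{-1}(u)\phi_a=\sum_k(\alpha)_kg_k(-u)^k\,\phi_a .
\]
For $\nu>0$ and $v\to0^+$, Watson's lemma and the beta integral give
\[
\sum_k(\alpha)_kg_kv^k\sim\frac{v^{-\alpha}}{\Gamma(\alpha)}\int_0^\infty x^{\alpha-1}g(x)e^{-x/v}dx
=(\nu v)^{-\alpha}\frac{\Gamma(1/\nu v)}{\Gamma(1/\nu v+\alpha)} .
\]
Stirling's formula, with $v=-u$, turns this into \eqref{twist}. Both sides have coefficients polynomial in $\nu$, so the equality holds for all $\nu$.

For the last assertion, the roots of $(w-e)^{r+1}-\nu(w-e)$ are either all distinct or all equal. Those of $w^r(w-\epsilon_1)$ are neither.
\end{proof}

\begin{remark}
Theorem~\ref{T4} rules out only twists. It does not exclude a construction of another kind on the moduli space of $r$-spin curves. The geometry provided by Theorem~\ref{T3} lives on spaces of stable maps instead.
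\end{remark}

\end{document}
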